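# Detecting runs on grammar-compressed strings with a single table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomohiro I et al. showed that the runs of a string of length $N$, given by a straight-line program of size $n$ and height $h$, have a representation of size $O(n\log N)$ computable in $O(n^3h)$ time and $O(n^2)$ space. We give a short proof that assumes only the periodicity lemma. It produces the same representation in $O(n^2h^2)$ time, which implies their bound since $h\le n$. A single matching procedure first builds one table for the input grammar and then performs every search. A counting argument replaces the construction of auxiliary grammars. We also recover their theorem on gapped palindromes.

## 1 Introduction

Runs describe all the periodic substrings of a string, and their computation is a classical subject of string algorithms [11, 13]. We study it for a string $s$ of length $N$ given by a straight-line program (SLP) of size $n$ and height $h$. All algorithms are deterministic. They run on a word RAM in which arithmetic on positions of $s$ takes constant time, and space is counted in words.

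Bannai et al. [2] decided square-freeness in $O(n^3h\log N)$ time, and Khvorost [9] found all squares in $O(n^3h\log^2N)$ time. I et al. [7] found all runs in $O(n^3h)$ time. These algorithms take substrings of geometrically growing lengths, called *seeds*, search for nearby copies of them, and extend the matches.

The proof in [7] imports the table construction and local search of Lifshits [12] and the random access structure of Bille et al. [3]. It then builds new grammars and new tables for every variable, by a technique called approximate doubling. Today one can instead combine recompression [8] with the extension queries of I [6] and the internal pattern matching of Duyster and Kociumaka [4]. That route takes only $O(n\log^2N)$ time, but it rests on considerably more machinery.

Our aim is a proof that is short with all of its ingredients included. We obtain:

1. the representation of runs of [7], in $O(n^2h^2)$ time and $O(n^2)$ space;
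2. a representation of the maximal palindromes with a gap of length $g$, in $O(n^2h^2+gnh\log N)$ time and $O(n^2)$ working space.

Result 1 needs no random access structure, and the only change to the grammar is the addition of two end markers. We search for a string through a long node of the derivation tree inside it, at a cost proportional to the ratio of their lengths. For a variable and its longer child this ratio is at most 2, which lets us build the table. For the seeds of a variable the ratios sum to $O(n)$ (Lemma 7), which lets us reuse that table for all seeds.

The seed framework and the output format come from [2, 7, 9]. Lemmas 2 and 3 are streamlined forms of the analysis in Appendix A of [7]; see [1] for related work on dynamic strings. The table and the descent to a first mismatch are due to Miyazaki et al. [14], and starting from the longer child is taken from [12]. Verifying a progression of candidates with a few extension queries is also standard in internal pattern matching [10]. We prove everything we need from these works.

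## 2 Preliminaries

### 2.1 Strings

Positions start at 0, and $[b,e)=\{b,\dots,e-1\}$. We write $w[K]$ for the substring of $w$ on an interval $K$, and $K+d$ for the translate of $K$. An equation involving $w[K]$ includes the assertion that $K$ lies within $w$. The reverse of $w$ is $w^R$, and $\mathit{Occ}(v,u)$ is the set of starting positions of $u$ in $v$. An *LCE query* asks for the length of the longest common prefix, or suffix, of two substrings.

A string $w$ has *period* $c$, where $1\le c\le|w|$, if $w[i]=w[i+c]$ whenever both letters exist. We use one published result.

**Periodicity lemma** ([5]). *A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.*

A *$c$-block* of $w$ is a maximal interval on which $w$ has period $c$. An interval with period $c$ extends to exactly one $c$-block, because the period dictates each further letter. Hence **two $c$-blocks that share $c$ positions are equal.**

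A *candidate* is a triple $\langle b,e,p\rangle$ such that $[b,e)$ is a $p$-block and $e-b\ge2p$. It is a *run* if $p$ is the smallest period of $w[b,e)$. If the smallest period of a candidate is $q<p$, then $q$ divides $p$ by the periodicity lemma. In that case $q\le p/2$, and $\langle b,e,q\rangle$ is a run, since an extension with period $q$ would have period $p$.

As in [7], a *quintuplet* $\langle b,e,p,c,k\rangle$ encodes the triples
$$\langle b-cj,\ e+cj,\ p+cj\rangle,\qquad 0\le j<k .$$

**Lemma 1.** *If $|v|<2|u|$, then $\mathit{Occ}(v,u)$ is an arithmetic progression, possibly empty.*

*Proof.* Let $x<y<z$ be consecutive occurrences. Then $y-x$ and $z-y$ are periods of $u$ whose sum is less than $|u|$, so their gcd $\gamma$ is a period of $u$. Each of the two overlaps between consecutive occurrences has length at least $\gamma$, so the union of the three has period $\gamma$. Thus $x+\gamma$ and $y+\gamma$ are occurrences, and $y-x=z-y=\gamma$. ∎

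A progression is stored as its minimum, maximum and size. It can be translated, or restricted to an interval, in constant time. If a disjoint union of $k$ progressions is known to be a progression, it can be formed in $O(k)$ time.

### 2.2 Straight-line programs

An SLP of size $n$ is a list of $n$ variables. Each has one rule, either $X\to a$ for a letter $a$, or $X\to YZ$ for earlier variables $Y,Z$. The last variable derives $s$. We identify a variable with the string it derives, and a node of the derivation tree with its interval of positions. The height $h$ of the tree satisfies $\log_2N\le h\le n$.

In $O(n)$ time we compute all lengths, discard unused variables, and fix one node for each variable. Substrings of variables can then be specified as intervals of $s$.

The *boundary* of an internal node is the first position $m$ of its right child. An interval $[b,e)$ *crosses* it if $b<m<e$. We use two immediate properties of the tree.

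- An interval of length at least 2 crosses the boundary of exactly one node containing it, namely the lowest.
- The maximal nodes inside an interval partition it. There are $O(h)$ of them, and they are listed in $O(h)$ time by walking to the two ends of the interval.

## 3 Finding runs

Enclose $s$ between two distinct new letters. This adds four variables and creates no run. For a variable $X\to YZ$, put $w=X$ and $m=|Y|$, and define
$$\mathit{Run}^\xi(X)=\{\text{runs }\langle b,e,p\rangle\text{ of }w:\ 0<b\le m\le e<|w|\}.$$
Whether $\langle b,e,p\rangle$ is a run depends only on the letters in $[b-1,e+1)$. Assign each run of $s$ to the lowest node containing that interval. The runs assigned to a node labelled $X$ are exactly the members of $\mathit{Run}^\xi(X)$, translated to that node. The representation of [7], which we shall compute, partitions each $\mathit{Run}^\xi(X)$ into $O(\log N)$ quintuplets.

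### 3.1 Basic algorithm

Let $u,v$ be strings and $Q$ a nonempty interval of $u$. A *window* is a set $W$ of at most $|Q|$ consecutive integers. A *search* for $Q$ in this window returns the set of shifts
$$D=\{d\in W:\ u[Q]=v[Q+d]\},$$
which is a progression by Lemma 1. For $d\in D$, let $M(d)$ be the largest interval $M\supseteq Q$ with $u[M]=v[M+d]$. Two LCE queries give $M(d)$ for one shift. The next lemma describes it for all shifts at once.

**Lemma 2.** *Suppose $|D|\ge2$, and let $c$ be its common difference. Then $Q$ lies in a $c$-block $I$ of $u$, and all $Q+d$ with $d\in D$ lie in one $c$-block $J$ of $v$. Four LCE queries give $I$ and $J$. Moreover,*
$$M(d)=I\cap(J-d)$$
*for every $d\in D$, apart from the at most two shifts for which $I$ and $J-d$ have the same left end or the same right end.*

We call these shifts *exceptional*. When $|D|=1$, its element is also called exceptional.

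*Proof.* Successive copies of $u[Q]$ in $v$ are at distance $c<|Q|$. So $u[Q]$ has period $c$, and so does the union of the copies. We extend each of these two intervals to its block by comparing the string with itself at distance $c$, in both directions.

When aligned by $d$, the two blocks agree on $Q$. By periodicity they agree on $I\cap(J-d)$. Suppose the right ends of $I$ and $J-d$ differ, and let $x$ be the smaller. Either one of the letters $u[x]$, $v[x+d]$ does not exist, or exactly one of them equals $u[x-c]=v[x+d-c]$. In both cases the match ends at $x$. The left end is symmetric. ∎

Now let $u=v=w$. The *seeds* of $X$ are those intervals $[m,m+L)$ and $[m-L,m)$ that lie within $w$, where $L$ is a power of two. For a seed $Q$ of length $L$ we search the shifts with
$$2L-1\le|d|<4L-1,$$
using two windows for each sign. For a shift $d$ that is found, put $p=|d|$ and let $[b,e)$ be the smallest interval containing $M(d)$ and $M(d)+d$. This is the $p$-block containing $Q$ and $Q+d$. We write $\rho(d)=\langle b,e,p\rangle$. Since the block contains a seed, $b\le m\le e$.

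Conversely, every run $\langle b,e,p\rangle$ of $w$ with $b\le m\le e$ arises in this way. Its period determines a unique $L$ with $2L-1\le p<4L-1$, and exactly one of the following cases holds.

| Case | Condition | Seed $Q$ | Shift $d$ |
|---|---|---|---|
| 1 | $p+L\le e-m$ | $[m,m+L)$ | $+p$ |
| 2 | $p\le e-m<p+L$ | $[m-L,m)$ | $+p$ |
| 3 | $L\le e-m<p$ | $[m,m+L)$ | $-p$ |
| 4 | $0\le e-m<L$ | $[m-L,m)$ | $-p$ |

In each case $Q$ and $Q+d$ lie in $[b,e)$, so the run is $\rho(d)$. For their right ends, this is the lower bound on $e-m$. For their left ends, Case 1 uses $b\le m$. In Cases 2, 3 and 4, the inequalities $b\le e-2p$ and $p\ge2L-1$ give $b\le m-L$, $b\le m-p$ and $b\le m-L-p$, respectively.

**Lemma 3.** *Let $D$ be the result of one of these searches. With $O(1)$ LCE queries and $O(1)$ further time, we can compute a subset of $\{\rho(d):d\in D\}$ that includes all the runs in this set. It is a disjoint union of at most two single candidates and at most one quintuplet. Every member of the quintuplet is a run with $e-b<3p$.*

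*Proof.* If $|D|\le1$, we compute directly. Otherwise apply Lemma 2. Since $c<L$, we have $2c<p$ for every $p=|d|$ under consideration.

Write $[\alpha,\beta),[\alpha',\beta')$ for $I,J$ if the shifts are positive, and for $J,I$ if they are negative. Let $\mu\le\nu$ be the numbers $\alpha'-\alpha$ and $\beta'-\beta$ in sorted order. A shift is exceptional exactly when $p\in\{\mu,\nu\}$. For any other shift, the left copy of the match is $[\alpha,\beta)\cap[\alpha'-p,\beta'-p)$, and so
$$b=\max(\alpha,\alpha'-p),\qquad e=\min(\beta+p,\beta').$$

*Shifts with $p<\mu$.* Here $\rho(d)=\langle\alpha'-p,\beta+p,p\rangle$, and these triples form a quintuplet. Their lengths are $2p+\beta-\alpha'$. If $\beta<\alpha'$, none is a candidate and we discard them. Otherwise all are candidates. The two $c$-blocks are distinct because $\mu>0$, so their overlap $\beta-\alpha'$ is less than $c$. This gives $e-b<3p$.

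Suppose one of these candidates had smallest period $q\le p/2$. The interval $[b,\beta)$ has period $c$ and length at least $p\ge q+c$. Also $\beta<e$. Therefore
$$w[\beta]=w[\beta-q]=w[\beta-q-c]=w[\beta-c],$$
contradicting the maximality of $[\alpha,\beta)$. So all of them are runs.

*Shifts with $p\ge\mu+c$ and $p\ne\nu$.* Suppose $\rho(d)$ is a candidate. Each $c$-block contains a copy of the match, so $\beta-\alpha\ge p$ and $\beta'-\alpha'\ge p$. The number $\beta-\alpha'$ equals one of these two lengths minus $\mu$, so it is at least $c$. Also $\beta'-\alpha\ge e-b\ge c$. These four inequalities show that the blocks share $c$ positions, so they are equal. Then $[b,e)\subseteq[\alpha,\beta')$ has period $c<p$, and $\rho(d)$ is not a run.

There remain $p=\nu$ and at most one $p$ in $[\mu,\mu+c)$. We compute their triples directly and keep those that are candidates. ∎

**Lemma 4.** *Four searches per seed, $O(\log N)$ LCE queries and $O(\log^2N)$ further time suffice to partition $\mathit{Run}^\xi(X)$ into $O(\log N)$ quintuplets.*

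*Proof.* Apply Lemma 3 to every search. This gives $O(\log N)$ single candidates and quintuplets, which include every run with $b\le m\le e$.

Suppose a single candidate $\langle b,e,p\rangle$ is not a run. Then $\langle b,e,q\rangle$ is a run for some $q\le p/2$. This run has been found, and as a single candidate, since $e-b\ge4q$. So we delete each single candidate for which another has the same interval and a smaller period. This removes exactly the triples that are not runs.

Finally, regard the single candidates as quintuplets with $k=1$. In each quintuplet, keep only the triples that satisfy $0<b$, $e<|w|$, and the condition of the case belonging to the seed and sign that produced it. These are linear inequalities in the index $j$, so what remains is a quintuplet or is empty. Each member of $\mathit{Run}^\xi(X)$ determines its seed and shift, and therefore survives exactly once. ∎

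### 3.2 Longest common extension and matching

Let $A$ and $X$ be variables of length at least 2. Entry $(A,X)$ of the *AP-table* holds the occurrences of $A$ in $X$ that cross the boundary of $X$. These are the occurrences of $A$ in the part of $X$ extending at most $|A|-1$ letters to either side of the boundary. By Lemma 1 each entry is a progression, so the table takes $O(n^2)$ space.

We state the query algorithms for a partly filled table, so that they can also be used to fill it.

**Lemma 5.** *Let $\ell\ge1$, and suppose all entries $(A,X)$ with $|A|\le\ell$ are known. Let $u,v$ be substrings of length at most $2\ell$, given as intervals of $s$.*

*(a) For a variable $A$ with $|A|\le\ell$, its occurrences in $s$ that start in a given interval of at most $|A|$ positions can be found in $O(h)$ time.*

*(b) An LCE query on $u$ and $v$ takes $O(h^2)$ time.*

*(c) If $|v|<2|u|$ and we are given a node of length $a\le\ell$ inside $u$, then $\mathit{Occ}(v,u)$ can be found in $O(h^2|u|/a)$ time.*

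*Proof.* (a) All these occurrences contain the last position $x$ of the interval. Walk from the root to leaf $x$. If $|A|=1$, compare the letters. Otherwise, each occurrence crosses the boundary of exactly one node containing it, and that node is on the path. For each internal node on the path, translate its entry to the position of the node and restrict it to the interval. The answer is the disjoint union of these sets, which is a progression by Lemma 1.

(b) We treat prefixes, as suffixes are symmetric. Truncate $u$ and $v$ to equal length. Cut $u$ into two intervals of length at most $\ell$, and cut these into their maximal nodes. By (a), any such node or any descendant of it can be compared with the aligned part of $v$ in $O(h)$ time.

Compare the maximal nodes from left to right. If all match, the strings are equal. Otherwise descend from the first node that fails, moving to the left child if it fails and to the right child if it does not. This reaches the first mismatch. In all we make $O(h)$ comparisons.

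(c) Let $Q$ be the given node, viewed as an interval of $u$. The occurrences of $u$ are the shifts $0\le d\le|v|-|u|$ at which $Q$ matches and $M(d)=[0,|u|)$. Split this range into at most $\lceil|u|/a\rceil$ windows.

For each window, (a) gives $D$. Test the exceptional shifts directly. By Lemma 2, any other shift is an occurrence exactly when $I=[0,|u|)$ and $I+d\subseteq J$. The last condition restricts $d$ to an interval. Thus a window contributes $O(1)$ disjoint progressions, at the cost of $O(1)$ LCE queries on substrings of $u$ and $v$. These are answered by (b). The union over all windows is a progression by Lemma 1. ∎

**Lemma 6.** *The AP-table can be computed in $O(n^2h^2)$ time and $O(n^2)$ space.*

*Proof.* Process the variables $A$ in order of length. For entry $(A,X)$, apply Lemma 5(c) with $\ell=|A|-1$ and $u=A$. Take for $v$ the part of $X$ described above, which has length at most $2\ell$. Take for the node a longer child of $A$, so that $|A|/2\le a\le\ell$. Each entry costs $O(h^2)$ time. ∎

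Once the table is complete, Lemma 5 applies with $\ell=|s|$.

### 3.3 Exact doubling

A particular seed may contain only short nodes, but this cannot happen for many seeds of one variable. We count leftmost occurrences of variables, as in Rytter's comparison of grammars with LZ factorizations [15]. A related count bounds the size of the auxiliary grammars in [7].

**Lemma 7.** *Let $Z$ be a variable. For each power of two $L\le|Z|$, let $a_L$ be the length of a longest node inside the prefix of $Z$ of length $L$. Then $\sum_L L/a_L=O(n)$. The same holds for suffixes.*

*Proof.* In the derivation tree of $Z$, mark the boundary of the leftmost internal node with each label. There are at most $n$ marks.

We claim that every interval $K\subseteq[0,L)$ longer than $a_L$ crosses a marked boundary. The lowest node containing $K$ is longer than $a_L$, and $K$ crosses its boundary. Another node with the same label to its left would be disjoint from it, and so would lie inside $[0,L)$. This contradicts the choice of $a_L$, so the boundary is marked.

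For $L\ge2$, the range $[L/2,L)$ contains $\lfloor L/(4a_L)\rfloor$ disjoint intervals of length $2a_L$. These ranges are disjoint for different $L$. Hence $\sum_L\lfloor L/(4a_L)\rfloor\le n$, and
$$\sum_L L/a_L\le4(n+\log_2|Z|+1)=O(n).$$
The proof for suffixes is the mirror image. ∎

### 3.4 Complete algorithm

**Theorem 1.** *Let $s$ be a string of length $N$ given by an SLP of size $n$ and height $h$. All runs of $s$ can be represented, without duplicates, by $O(n\log N)$ quintuplets. These can be computed in $O(n^2h^2)$ time, hence in $O(n^3h)$ time, and in $O(n^2)$ space.*

*Proof.* Build the AP-table by Lemma 6, and apply Lemma 4 to every variable $X\to YZ$.

The seeds of $X$ are suffixes of $Y$ and prefixes of $Z$. For each seed, find a longest node inside it in $O(h)$ time. Each of its four searches asks for the occurrences of the seed in a substring less than twice as long, so Lemma 5(c) applies. By Lemma 7, all searches for $X$ together take $O(nh^2)$ time. The remaining work in Lemma 4 takes $O(h^2\log N+\log^2N)=O(nh^2)$ time.

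Summing over the variables gives the time bound. The table dominates the space. ∎

## 4 Finding $g$-gapped palindromes

An interval $[b,e)$ of $w$ is a *$g$-gapped palindrome* if $w[b,e)=xyx^R$ with $|y|=g$. It is *maximal* if $[b-1,e+1)$ is not one. Each gap $[t,t+g)$ determines one maximal palindrome, and $b+e=2t+g$. As in Section 3, we add end markers, and it suffices to report for each variable the maximal palindromes with $0<b\le m\le e<|w|$. We encode them by progressions of intervals $[b+j\delta,e+j\delta')$, $0\le j<k$.

To match the dependence on $g$ in [7], we first speed up LCE queries as is done there. With $O(n^2)$ space available, an elementary form of the heavy path search of [3] is enough.

**Lemma 8.** *After $O(nh^2)$ further preprocessing in $O(nh)$ space, the query of Lemma 5(b) takes $O(h\log N)$ time.*

*Proof.* Comparing a node with an interval $K$ takes one table lookup, or one letter comparison, once the lowest node containing $K$ is known. We find that node in $O(\log N)$ time.

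For each variable $X$ with $|X|\ge2$, follow a path that always enters a longer child. The nodes hanging off the path, together with its final leaf, partition $X$ into at most $h+1$ pieces of length at most $|X|/2$. Record the label and position of each piece and of its parent. Store the pieces in a search tree whose root is the piece containing the middle position, and whose two subtrees are built in the same way. A piece $B$ then has depth at most $\log_2(|X|/|B|)$.

Starting from the last variable, locate the pieces containing the first and last positions of $K$. If they differ, the answer is the higher of their parents. If both are $B$, continue in $B$, stopping if it is a leaf. The costs $O(\log(|X|/|B|))$ telescope, and the final step costs $O(\log N)$. ∎

**Theorem 2.** *For every $g\ge0$, the maximal $g$-gapped palindromes of $s$ have a representation of size $O(n\log N+ng)$ that can be output in $O(n^2h^2+gnh\log N)$ time and $O(n^2)$ working space.*

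*Proof.* Adjoin a mirror copy of every rule to obtain an SLP for $ss^R$, and apply Lemmas 6 and 8 to it. Fix an original variable, with string $w$ and boundary $m$.

There are at most $g+1$ gaps with $t\le m\le t+g$. Each is handled by one LCE query between $w$ and $w^R$.

For gaps with $t>m$, group the values of $t$ by the power of two $L$ with $L\le t-m<2L$. Put
$$u=w,\qquad v=w^R,\qquad Q=[m,m+L),\qquad d=|w|-2t-g .$$
Then $v[i+d]=w[2t+g-1-i]$ is the letter opposite position $i$. Hence the palindrome has $b\le m$ exactly when $Q$ matches at shift $d$ and $M(d)\supseteq[m,t)$. In that case $b$ is the left end of $M(d)$, and $e=2t+g-b$.

The shifts of one group lie in two windows. Search both, apply Lemma 2, and retain the shifts that come from an integer $t$ in the group. In each window they form a progression. Handle the exceptional shifts directly. The others fall into at most three ranges, on each of which both ends of $M(d)=I\cap(J-d)$ are linear in $t$. There $b$ and $e$ are linear in $t$, and the conditions $M(d)\supseteq[m,t)$, $0<b$ and $e<|w|$ are linear inequalities. So each group gives $O(1)$ progressions of intervals. By Lemmas 5 and 7, all groups together take $O(nh^2)$ time.

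Gaps with $t+g<m$ are handled in the same way in the mirrored variable. Summing over the variables proves the theorem. ∎

## 5 Discussions

Theorem 1 also represents all occurrences of squares $xx$ with $x$ primitive. Each lies in exactly one run with period $|x|$, and a run $\langle b,e,p\rangle$ accounts for $e-b-2p+1$ of them. This number is constant within a quintuplet. Weighting each variable by its number of nodes, we can therefore count the runs and these squares in $O(n\log N)$ further time.

Lemma 8 is not needed for Theorem 1, but it is valid for a partly filled table. Using it throughout Section 3 lowers the time to $O(n^2h\log N)$. Approximate doubling is also applied in [7] to the periods and covers of a string, and we have not treated those two applications.
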